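# Exact PPT entanglement cost in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement needed to prepare exact copies of a quantum state is computable when operations that completely preserve the positivity of the partial transpose (PPT) are free. The general formulas known for this cost require finite-dimensional systems. In this paper, we determine the cost of every bipartite state on separable Hilbert spaces by a single-copy optimization, and we prove that it is additive. The standard finite-dimensional formula does not carry over: it can be arbitrarily close to zero for a state whose cost is infinite. We also show that the $\kappa$-entanglement exceeds the cost by at most $\frac12\log\frac{d+1}{2}$, where $d$ is the smaller local dimension, and that this bound is asymptotically tight to within half an ebit. Finally, for $d\times d$ systems, we reduce the number of levels of the semi-definite hierarchy that guarantee accuracy $\varepsilon$ from $O(d\log\frac1\varepsilon)$ to $O(\sqrt d\,\log d\,\log\frac1\varepsilon)$.

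*Introduction.*—The entanglement cost of a state is the smallest rate at which two distant parties must consume Bell pairs to prepare it [1,2]. Under local operations and classical communication, it is known in general only as a limit over many copies. Rains introduced the larger and more tractable class of completely PPT-preserving (C-PPT-P) channels [3]. Audenaert, Plenio, and Eisert studied exact preparation with these channels and solved it for special classes of states, including Gaussian states [4].

Wang and Wilde [5] showed that the one-shot cost is essentially a semi-definite program (SDP), the $\kappa$-entanglement $E_\kappa$. They also stated that $E_\kappa$ equals the asymptotic cost for all states on separable Hilbert spaces. That statement relied on additivity of $E_\kappa$, which turned out to be false [6,7].

Lami, Mele, and Regula [7] repaired the result in finite dimension. They constructed a lower and an upper hierarchy of SDPs that converge to the cost, with error of order $(1-2/d)^p$ at level $p$ of the lower one. Brinster *et al.* [8] showed that no fixed level of the lower hierarchy is exact in all dimensions. Mele, Sen, and Lami [9] proved that level $\lfloor d_Ad_B/2\rfloor$ is exact on a $d_A\times d_B$ system; see also [10].

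These results leave three questions. First, what is the cost in the infinite-dimensional setting of [5]? The guarantees of [7,9] become empty there, and the infinite-dimensional theory of [11] concerns a different task, with vanishing error and local operations. Second, how far can $E_\kappa$ be from the cost? Third, can the convergence rate of [7] be improved? In this paper, we answer all three. Proofs are in the Supplemental Material.

Throughout, $\rho$ is a state on separable Hilbert spaces $A$ and $B$ of dimensions $d_A,d_B\le\infty$. We set $d:=\min\{d_A,d_B\}$, and $\log$ is to base two. We write $X^\Gamma=\Gamma(X)$ for the partial transpose on $B$, and call $X$ PPT if $X\ge0$ and $X^\Gamma\ge0$. A channel $\Lambda$ is C-PPT-P if $\Gamma\circ\Lambda\circ\Gamma$ is completely positive. The logarithmic negativity is $E_N(\rho):=\log\|\rho^\Gamma\|_1$.

*One-shot exact entanglement cost.*—Let $M(\rho)$ be the smallest Schmidt rank of a maximally entangled state that a C-PPT-P channel converts into $\rho$, with $M(\rho)=\infty$ if there is none. The exact PPT entanglement cost is
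$$E_{\rm PPT}(\rho):=\limsup_{n\to\infty}\tfrac1n\log M(\rho^{\otimes n}).$$
The $\kappa$-entanglement is $E_\kappa:=\log\kappa$, where
$$\kappa(\rho):=\inf\{\operatorname{Tr}G:\ G\ge0,\ -G^\Gamma\le\rho^\Gamma\le G^\Gamma\}.$$
On all separable Hilbert spaces,
$$\kappa(\rho)\le M(\rho)\le\kappa(\rho)+2.\tag{1}$$
The upper bound is Proposition 2 of [5], which does not use additivity. The lower bound holds because $G=\Lambda(I/M)$ is feasible whenever $\Lambda$ prepares $\rho$ from Schmidt rank $M$.

*$\kappa$-entanglement and its hierarchies.*—Write $X\ge_j0$ to mean $X\ge0$ for even $j$ and $X^\Gamma\ge0$ for odd $j$. A *chain* of length $m$ from $x_0$ is a sequence of Hermitian operators $x_1,\dots,x_m$ such that
$$x_j\pm x_{j-1}\ge_j0,\qquad t_j:=\operatorname{Tr}x_j<\infty\qquad(1\le j\le m).$$
The chain is *closed* if $x_m$ is PPT. With $x_0=\rho$ and $t_0=1$, the hierarchies of [7] read
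$$\chi_p(\rho):=\inf\{t_{p+1}:\text{chains of length }p+1\},$$
$$\kappa_q(\rho):=\inf\{t_q:\text{closed chains of length }q\}.$$
Here $\log\chi_0=E_N$ and $\kappa_1=\kappa$. We put $\chi:=\sup_p\chi_p$. In finite dimension, $E_{\rm PPT}=\log\chi=\inf_q\log\kappa_q$ [7].

*Exact entanglement cost.*—Our first result holds in the full generality considered in [5].

**Theorem 1.** *For every bipartite state $\rho$ on separable Hilbert spaces,*
$$E_{\rm PPT}(\rho)=\inf_{q\ge1}\log\kappa_q(\rho)=\begin{cases}\log\chi(\rho)&\text{if }E_\kappa(\rho)<\infty,\\ \infty&\text{otherwise.}\end{cases}$$
*Moreover, $E_{\rm PPT}(\rho\otimes\sigma)=E_{\rm PPT}(\rho)+E_{\rm PPT}(\sigma)$ for all states $\rho$ and $\sigma$.*

To see whether the distinction between the two cases is needed, we compare $E_\kappa$ with the cost.

**Theorem 2.** *If $d<\infty$, then*
$$E_\kappa(\rho)-\tfrac12\log\tfrac{d+1}{2}\ \le\ E_{\rm PPT}(\rho)\ \le\ \min\left\{E_\kappa(\rho),\ \tfrac12\big(E_N(\rho)+\log d\big)\right\}.\tag{2}$$
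*For every $d\ge3$, there is a state on $\mathbb C^{2^d}\otimes\mathbb C^d$ with*
$$E_N\le\log3,\qquad E_{\rm PPT}\le\tfrac12\log d,\qquad E_\kappa\ge\log\left(\tfrac d2-1\right).\tag{3}$$

The largest value of $E_\kappa-E_{\rm PPT}$ therefore lies between $\frac12\log d-1$ and $\frac12\log d-\frac12$, up to $o(1)$. The states in (3) also saturate the negativity bound in (2) up to a constant.

For these states, both hierarchies need $\Omega(\sqrt d)$ levels to come within one ebit of the cost. The separations stated in [8] shrink exponentially with the level and concern only the lower hierarchy. Here the error of any fixed level of either hierarchy is unbounded.

Combining states of this kind shows that the formula $E_{\rm PPT}=\log\chi$ fails in infinite dimension.

**Theorem 3.** *For every $\varepsilon>0$, there is a state $\rho$ with $\log\chi(\rho)\le\varepsilon$ and $E_{\rm PPT}(\rho)=\infty$. The system $B$ can be taken to be one bosonic mode with mean photon number at most $\varepsilon$.*

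All sufficiently large finite-dimensional truncations of this state cost less than $2\varepsilon$, yet no finite number of Bell pairs prepares one copy of it. In particular, $E_{\rm PPT}$ is not lower semicontinuous.

When one party is finite-dimensional, the rate also controls every finite number of copies.

**Proposition 1.** *If $d<\infty$ and $E=E_{\rm PPT}(\rho)$, then for all $n\ge1$,*
$$2^{nE}\le M(\rho^{\otimes n})\le\left(\tfrac d2+6\right)2^{nE}.$$
*If $d_A,d_B<\infty$, then $\log M(\rho^{\otimes n})-nE$ tends to zero exponentially fast.*

*Computing the cost.*—The bound of [7] guarantees that the error of the lower hierarchy halves every $\Theta(d)$ levels. We improve this as follows.

**Theorem 4.** *Let $D:=d_Ad_B<\infty$ and $\ell:=\lfloor D^{1/4}(6+\log d)\rfloor$. For every state $\rho$ and every $p\ge\ell-1$,*
$$0\le E_{\rm PPT}(\rho)-\log\chi_p(\rho)\le-\log\left(1-2^{-\lfloor(p+1)/\ell\rfloor}\right).$$

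For $d\times d$ systems, accuracy $\varepsilon$ thus needs only $O(\sqrt d\log d\log\frac1\varepsilon)$ matrix variables. This compares with $O(d\log\frac1\varepsilon)$ from [7], and with about $d^2/2$ for the exact program of [9]. The improvement is asymptotic in $d$ and holds whenever $D=o(d^4/\log^4d)$.

The cost of non-Gaussian bosonic states can also be computed with a certified error.

**Proposition 2.** *Let $A$ and $B$ be single modes, and let $s>1$. Suppose that $\operatorname{Tr}[\rho(\hat n+1)^s]\le\nu$ for the number operator $\hat n$ of each mode. Let $\rho_k$ be the compression of $\rho$ to the lowest $k$ Fock states of both modes. Then*
$$0\le2^{E_{\rm PPT}(\rho)}-\chi(\rho_k)\le\frac{6\nu\sqrt s}{s-1}\,k^{-(s-1)/2}.$$

For fixed $s$, an SDP of size polynomial in $\nu/\varepsilon$ therefore gives the cost to accuracy $\varepsilon$. The moment condition on one mode alone already makes the cost finite. Theorem 3 shows that $s>1$ cannot be relaxed to $s=1$ in that statement.

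*Conclusions.*—We have obtained a single-copy formula for the exact PPT entanglement cost on all separable Hilbert spaces. The two hierarchies are interchangeable in finite dimension, but only the upper one is correct in general. We have also determined the worst-case error of the $\kappa$-entanglement up to an additive constant, and obtained a nearly quadratic improvement in the convergence bound for square systems.

Our examples have $d_A$ exponential in $d_B$. We do not know whether the gap in Theorem 2 can be of order $\log d$ on $d\times d$ systems, or whether Theorem 4 is optimal there.

# Supplemental Material

## I. Properties of chains

Partial transposition permutes the matrix entries in a product basis and fixes the diagonal. It is therefore an isometry of the Hilbert–Schmidt class, to which all chain elements belong. We read $\operatorname{Tr}$ as the sum of the diagonal entries, so that $X\ge_j0$ implies $\|X\|_2\le\operatorname{Tr}X$.

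Transposing $A$ instead of $B$ gives the same order $\ge_1$. When $d<\infty$, we may thus assume $d_B=d$, and we put $c:=(d+1)/2$. We define $\chi_p$ and $\kappa_q$ for any Hermitian $x_0$, and use the following elementary facts.

**(a)** In a chain, $x_j\ge_j0$ and $t_j\ge t_{j-1}$ for $j\ge1$. If $t_{j+1}=t_j$, then $x_{j+1}=x_j$, and $x_j$ is PPT.

**(b)** A closed chain can be prolonged by repeating its last element. Hence $\chi_p\le\chi_{p+1}\le\kappa_{q+1}\le\kappa_q$ for all $p,q$. Chains can be added, so all these quantities are subadditive in $x_0$.

**(c)** If $K$ is a bounded operator on $A$ or on $B$, then $X\mapsto KXK^\dagger$ preserves both orders. It maps chains to chains and closed chains to closed chains. If $K$ is a projection, it does not increase the traces $t_j$.

**(d)** Termwise tensor products of chains are chains, and they are closed if both factors are. This follows from
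$$2(Y\otimes Y'\pm X\otimes X')=(Y+X)\otimes(Y'\pm X')+(Y-X)\otimes(Y'\mp X').$$

**(e)** If $d_B<\infty$ and $V\ge0$ is trace class, then $\pm V^\Gamma\le\operatorname{Tr}_B[V]\otimes I_B$. Indeed, the maps $X\mapsto\operatorname{Tr}[X]I\pm X^T$ are completely positive, their Choi matrices being the identity plus or minus the swap.

In finite dimension, SDP duality gives [7,9]
$$\chi_p(\rho)=\max\{\operatorname{Tr}\rho B_0:\ \pm B_{k-1}^\Gamma\le B_k\ (1\le k\le p+1),\ B_{p+1}=I\}.\tag{S1}$$
Tensoring primal and dual solutions shows that $\chi_p$ is multiplicative in finite dimension [7, Proposition S20].

The next two lemmas are versions of arguments from [7]; see also [8]. We include proofs valid in infinite dimension.

**Lemma S1.** *A closed chain of length $q$ from $\rho$ gives $\kappa(\rho^{\otimes n})\le\sum_{j=1}^qt_j^n$ for all $n\ge1$.*

*Proof.* By (d), it suffices to take $n=1$. Let $G=x_1+\dots+x_q$. Then
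$$G=(x_1+x_2)+(x_3+x_4)+\cdots\ge_00,\qquad G\pm\rho=(x_1\pm\rho)+(x_2+x_3)+\cdots\ge_10.$$
The only term that can be left unpaired is $x_q$, which is PPT. ∎

**Lemma S2.** *Let $d<\infty$, and consider a chain of length at least $j+1$. There is $R_j\ge_j0$ with $x_j+R_j\ge_{j+1}0$ and $\operatorname{Tr}R_j=c(t_{j+1}-t_j)$. For $j\ge1$, the chain $x_1,\dots,x_{j-1},x_j+R_j$ is closed.*

*Proof.* Let $v=(x_{j+1}-x_j)/2\ge_{j+1}0$ and $Z=\operatorname{Tr}_B[v]\otimes I_B$, which is PPT. Put $R_j=v+Z$. Then $R_j\ge_j0$ by (e), and $\operatorname{Tr}R_j=(d+1)\operatorname{Tr}v$. Also, $x_j+R_j=(x_j+x_{j+1})/2+Z\ge_{j+1}0$. ∎

The following lemma is a weighted form of the Hilbert–Schmidt estimates used in [9].

**Lemma S3.** *In finite dimension, let $(B_k)$ be feasible in (S1). Let $a=\alpha_A\otimes\beta_B$ with $\alpha,\beta\ge0$ and $\|a\|_2=1$. Then $\|a^{1/2}B_ka^{1/2}\|_2\le1$ for every $k$. If $a$ is invertible, then*
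$$\chi(\rho)\le\|a^{-1/2}\rho\,a^{-1/2}\|_2.\tag{S2}$$

*Proof.* If $\pm X\le Y$, then $\|X\|_2\le\|Y\|_2$, because $\operatorname{Tr}[(Y+X)(Y-X)]\ge0$. We use downward induction on $k$, for all $a$ at once. The claim holds for $B_{p+1}=I$. With $b=a^\Gamma=\alpha\otimes\beta^T$,
$$\|a^{1/2}B_{k-1}a^{1/2}\|_2=\|b^{1/2}B_{k-1}^\Gamma b^{1/2}\|_2\le\|b^{1/2}B_kb^{1/2}\|_2\le1.$$
Equation (S2) follows by applying the Cauchy–Schwarz inequality to $\operatorname{Tr}\rho B_0$. ∎

## II. The exact cost on separable Hilbert spaces

Let $\rho_k$ be the compression of $\rho$ to the first $k$ basis vectors of each party. The first lemma adapts the compactness method of [12], which is also used in [5].

**Lemma S4.** *We have $\chi_p(\rho)=\sup_k\chi_p(\rho_k)$. Consequently, $\chi_p$ and $\chi$ are multiplicative under tensor products of states.*

*Proof.* The inequality "$\ge$" follows from (c). Suppose that the supremum $\mu$ is finite, and choose an optimal chain for each $\rho_k$. All its elements have trace, and hence Hilbert–Schmidt norm, at most $\mu$.

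Pass to a subsequence along which all $p+1$ elements converge weakly in the Hilbert–Schmidt space. Both positive cones are weakly closed, and $\rho_k\to\rho$. By Fatou's lemma for the diagonal entries, the limits have trace at most $\mu$. They form a chain from $\rho$, which proves "$\le$".

It follows that $\chi_p(\rho\otimes\sigma)\ge\sup_k\chi_p(\rho_k)\chi_p(\sigma_k)=\chi_p(\rho)\chi_p(\sigma)$. The reverse inequality follows from (d). ∎

**Lemma S5.** *Let $G$ be feasible for $\kappa(\rho)$, let $P$ be a projection on one party, and let $Q=I-P$. Then*
$$\kappa(\rho-P\rho P)\le3\sqrt{\operatorname{Tr}[G]\operatorname{Tr}[QGQ]}.$$

*Proof.* For $\theta>0$, put $K_\pm=\theta P\pm\theta^{-1}Q$. Then
$$P\rho Q+Q\rho P=\tfrac12(K_+\rho K_+-K_-\rho K_-).$$
By (c), the operator $\frac12(K_+GK_++K_-GK_-)=\theta^2PGP+\theta^{-2}QGQ$ is feasible for $\kappa(P\rho Q+Q\rho P)$. Likewise, $QGQ$ is feasible for $\kappa(Q\rho Q)$. Add the two operators, optimize over $\theta$, and use $\operatorname{Tr}QGQ\le\operatorname{Tr}G$. ∎

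*Proof of Theorem 1.* Suppose first that $\kappa(\rho)=\infty$. Then every $\kappa_q(\rho)$ is infinite by Lemma S1. Also, $M(\rho^{\otimes n})\ge M(\rho)=\infty$, since copies can be discarded.

Now suppose that $\kappa(\rho)<\infty$, and fix a feasible $G$ of finite trace. Lemmas S1 and S4, together with (1), give for all $n$ and $q$
$$\chi(\rho)^n\le\kappa(\rho^{\otimes n})\le M(\rho^{\otimes n})\le q\,\kappa_q(\rho)^n+2.\tag{S3}$$
It remains to show that $\inf_q\kappa_q(\rho)\le\chi(\rho)$.

Let $P$ project onto the first $k$ basis vectors of $B$, and let $T>\chi(\rho)$. By (c), there is a chain of length $q+1$ from $P\rho P$, supported on the range of $P$, with all traces at most $T$. Some $j\in\{1,\dots,q\}$ has $t_{j+1}-t_j\le T/q$. Closing the chain at $j$ by Lemma S2, and then using (b) and Lemma S5, we obtain
$$\kappa_q(\rho)\le T\left(1+\frac{k+1}{2q}\right)+3\sqrt{\operatorname{Tr}[G]\operatorname{Tr}[QGQ]}.$$
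Let $q\to\infty$, then $k\to\infty$, and then $T\downarrow\chi(\rho)$. This proves the formula.

If both $\kappa(\rho)$ and $\kappa(\sigma)$ are finite, then so is $\kappa(\rho\otimes\sigma)$ by (d), and additivity follows from Lemma S4. If one of them is infinite, then no copy of $\rho\otimes\sigma$ can be prepared, and both sides of the additivity identity are infinite. ∎

## III. Accuracy of the $\kappa$-entanglement

### A. Universal bounds

*Proof of (2).* By (e), the operator $\rho_A\otimes I$ is feasible for $\kappa:=\kappa(\rho)$. Hence $\kappa\le d$, and Theorem 1 gives $E_{\rm PPT}=\log\chi\le E_\kappa$.

For the lower bound, take any chain of length $d$ from $\rho$. Put $\tau_0=0$, put $\tau_j=t_j$ for $j\ge1$, and define $r_j:=\kappa-(\tau_0+\dots+\tau_j)$. We claim that
$$r_j\le c(\tau_{j+1}-\tau_j)\qquad(0\le j<d).\tag{S4}$$
For $j\ge1$, this is Lemma S1 applied to the closed chain from Lemma S2.

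For $j=0$, use the operators $R_0$ and $Z$ from the proof of Lemma S2. The operator $\rho+2R_0=x_1+2Z$ is positive and satisfies $x_1+2Z\pm\rho\ge_10$, so it is feasible for $\kappa$. Its trace is $(d+1)t_1-d$. Averaging this bound with $\kappa\le d$ gives $\kappa\le ct_1$, as claimed.

Now define
$$\mathcal E_j:=c\tau_j^2+\tau_jr_j+r_j^2.$$
Since $r_{j+1}=r_j-\tau_{j+1}$, we have $\mathcal E_{j+1}=c\tau_{j+1}^2+r_jr_{j+1}$. Therefore, by (S4),
$$\mathcal E_{j+1}-\mathcal E_j=(\tau_{j+1}+\tau_j)\big[c(\tau_{j+1}-\tau_j)-r_j\big]\ge0.$$
Because $t_j\ge1$ and $\kappa\le d$, there is a first index $L\in\{1,\dots,d\}$ with $r_L\le0$. Then
$$\kappa^2=\mathcal E_0\le\mathcal E_L=ct_L^2+r_{L-1}r_L\le ct_d^2.$$
Minimizing over chains gives $\kappa^2\le c\chi^2$, which is the lower bound in (2).

For the negativity bound, Lemma S4 allows us to assume finite dimension, since compression does not increase $\|\rho^\Gamma\|_1$. Restrict $A$ to the support of $\rho_A$, and apply (S2) with $a=\sqrt{\rho_A}\otimes I/\sqrt d$. This gives
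$$\chi^2\le d\operatorname{Tr}\big[\rho_A^{-1/2}\rho^\Gamma\rho_A^{-1/2}\,\rho^\Gamma\big]\le d\,\|\rho^\Gamma\|_1.$$
The last step holds because $\|\rho_A^{-1/2}\rho^\Gamma\rho_A^{-1/2}\|_\infty\le1$ by (e). ∎

### B. States built from anticommuting unitaries

Let $\gamma_1,\dots,\gamma_m$ be pairwise anticommuting Hermitian unitaries on $A=\mathbb C^{2^m}$, such as the Jordan–Wigner operators. With $B=\mathbb C^m$, define
$$W:=\sum_{i,j=1}^m\gamma_i\gamma_j\otimes|i\rangle\langle j|.$$
This is a Gram matrix, so the anticommutation relations give
$$W\ge0,\qquad W+W^\Gamma=2I.\tag{S5}$$
Let $\pi$ be a strictly positive probability vector, regarded as a diagonal operator on $B$. Define the state $\rho_\pi$ and the number $z_\pi$ by
$$\rho_\pi:=2^{-m}\sqrt\pi\,W\sqrt\pi,\qquad z_\pi:=\sum_i\sqrt{\pi_i}.$$

**Lemma S6.** *We have $\|\rho_\pi^\Gamma\|_1\le3$, $\ \chi(\rho_\pi)\le z_\pi$, and $\kappa(\rho_\pi)\ge z_\pi^2/2-1$.*

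*Proof.* By (S5), $\rho_\pi^\Gamma=2^{1-m}I\otimes\pi-\rho_\pi$, which gives the first bound.

For the second, apply (S2) with $a=2^{-m/2}I\otimes\sqrt\pi$:
$$\chi(\rho_\pi)^2\le2^{-m}\|\pi^{1/4}W\pi^{1/4}\|_2^2=\sum_{i,j}\sqrt{\pi_i\pi_j}=z_\pi^2.$$

For the third, note that $\operatorname{Tr}W\rho_\pi=z_\pi^2$. If $G$ is feasible, then $G\ge0$ and $G^\Gamma\ge-\rho_\pi^\Gamma$. Using (S5) twice,
$$2\operatorname{Tr}G=\operatorname{Tr}WG+\operatorname{Tr}WG^\Gamma\ge-\operatorname{Tr}W\rho_\pi^\Gamma=z_\pi^2-2.\qquad∎$$

Taking $m=d$ and uniform $\pi$ gives $z_\pi=\sqrt d$. This proves (3) and completes the proof of Theorem 2.

For this state, (2) and (3) place $\chi$ between $(d-2)/\sqrt{2d+2}$ and $\sqrt d$. By (S5), the operators $x_j=(2jI+\Gamma^j(W))/(d\,2^d)$ form a chain, so $\chi_p\le2p+3$. By Lemma S1, $\kappa_q\ge(d-2)/(2q)$. Both hierarchies thus need $\Omega(\sqrt d)$ levels for an accuracy of one ebit.

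## IV. Failure of the lower hierarchy in infinite dimension

*Proof of Theorem 3.* Assume $\varepsilon\le1$, and put $\eta=\varepsilon/3$. For $k\ge1$, choose $m_k$ so that $h_k:=\sum_{i\le m_k}1/i$ lies in $[2^k,2^{k+1}]$. Let $\rho^{(k)}$ be the state $\rho_\pi$ with $\pi_i\propto i^{-2}$ on $\{1,\dots,m_k\}$. Since $1\le\sum_{i\le m_k}i^{-2}<2$, Lemma S6 and a direct calculation give
$$\chi(\rho^{(k)})\le h_k,\qquad\kappa(\rho^{(k)})\ge h_k^2/4-1,\qquad\sum_ii\,\pi_i\le h_k.$$

Place the systems $A_k$ of these states in orthogonal subspaces of $A$. Identify each vector $|i\rangle_B$ with the Fock state containing $i-1$ photons. Let $\sigma$ be the product of the vacuum on $B$ and a pure state of $A$ orthogonal to all $A_k$. Define
$$\rho:=\left(1-\tfrac\eta3\right)\sigma+\eta\sum_{k\ge1}4^{-k}\rho^{(k)}.$$
The mean photon number is at most $\eta\sum_k4^{-k}h_k\le2\eta$.

For fixed $p$, add optimal chains of the summands with the same weights. The series converge in Hilbert–Schmidt norm, so $\chi_p(\rho)\le1+2\eta$. Hence $\log\chi(\rho)\le\varepsilon$.

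On the other hand, let $G$ be feasible for $\kappa(\rho)$. By (c), its compression to $A_k\otimes B$ is feasible for $\eta4^{-k}\rho^{(k)}$. Therefore
$$\operatorname{Tr}G\ge\eta\sum_k4^{-k}\left(h_k^2/4-1\right)=\infty.$$
By Theorem 1, $E_{\rm PPT}(\rho)=\infty$. ∎

## V. Finitely many copies

*Proof of Proposition 1.* The lower bound is contained in (S3).

For the upper bound, let $T>\chi$, and take a chain of length at least $cn+2$ with all traces at most $T$. The numbers $u_j:=n(1-t_j/T)$ are nonincreasing and lie in $[0,n]$. Hence there is a first $L\ge1$ with $u_L-u_{L+1}\le1/c$.

For $1\le j<L$, we have $u_j\ge(L-j)/c$, and so $t_j^n\le T^ne^{-(L-j)/c}$. Closing the chain at $L$ by Lemma S2 gives a last trace of at most $T(1+1/n)$. By Lemma S1,
$$\kappa(\rho^{\otimes n})\le T^n\Big(\sum_{i\ge1}e^{-i/c}+e\Big)\le(c+e)T^n.$$
Let $T\downarrow\chi$ and apply (1). The upper bound follows, since $c+e+2\le d/2+6$ and $\chi\ge1$.

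For the last statement, we use Theorem 1 of [9]: in finite dimension, $\chi_p=\chi$ for all $p\ge\lfloor d_Ad_B/2\rfloor$. A sufficiently long optimal chain therefore ends with two traces equal to $\chi$. Let $q\ge1$ be the first index with $t_q=\chi$. By (a), the first $q$ elements form a closed chain, so
$$\chi^n\le M(\rho^{\otimes n})\le\chi^n+\sum_{1\le j<q}t_j^n+2,\qquad t_j<\chi\quad(1\le j<q).$$
If $\rho$ is not PPT, then $\chi>1$, and the claim follows. If $\rho$ is PPT, then $M(\rho^{\otimes n})=1$ and $E=0$. ∎

## VI. Convergence rate

Fix a chain $(x_j)$ from $\rho$ and a feasible point $(B_k)$ of (S1) at an arbitrary level. Extend the latter by $B_k=I$ for all larger $k$. The operators $y_k:=\Gamma^k(B_k)$ satisfy $y_k\pm y_{k-1}\ge_k0$. Define
$$f(k,j):=\operatorname{Tr}y_kx_j,\qquad\lambda:=\sqrt2\,D^{1/4}.$$
The dual objective is $f(0,0)$. We bound it by averages of $f$ over blocks of growing length.

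**Lemma S7.** *Let $k,j\ge1$ have the same parity. Then*
$$f(k-1,j-1)\le f(k,j),\tag{S6}$$
$$f(k-1,j-1)+f(k-1,j)\le f(k,j-1)+f(k,j),\tag{S7}$$
$$f(k-1,j)\le f(k,j).\tag{S8}$$
*If $j\ge2$, then also*
$$f(k-1,j-1)\le f(k,j-1)+\lambda(t_j-t_{j-2}).\tag{S9}$$

*Proof.* Two operators that are positive in the same order have a nonnegative trace pairing. Pairing $y_k-y_{k-1}$ with $x_j+x_{j-1}$ gives (S7), and pairing it with $x_j$ gives (S8). Adding to the first of these the pairing of $y_k+y_{k-1}$ with $x_j-x_{j-1}$ gives (S6).

For (S9), put $w:=(B_k-B_{k-1}^\Gamma)/2$ and $X:=\Gamma^j(x_{j-1})$. Then $0\le w\le B_k$ and
$$f(k,j-1)-f(k-1,j-1)=2\operatorname{Tr}wX.$$
The chain constraints, together with $x_{j-2}\ge_j0$, give two lower bounds on $X$:
$$X\ge-V,\qquad V:=\tfrac12\Gamma^j(x_j-x_{j-1})\ge0,$$
$$X\ge U^\Gamma,\qquad U:=\Gamma^{j-1}(x_{j-1}-x_{j-2})\ge0.$$
We apply the first to the small eigenvalues of $w$ and the second to the large ones.

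Let $a$ be any product operator as in Lemma S3. Since $0\le w\le B_k$, that lemma gives
$$\|w^{1/2}aw^{1/2}\|_2=\|a^{1/2}wa^{1/2}\|_2\le1.$$
The same holds for $a_0=I/\sqrt D$. By the Cauchy–Schwarz inequality,
$$\operatorname{Tr}aw^2=\sqrt D\operatorname{Tr}\big[(w^{1/2}aw^{1/2})(w^{1/2}a_0w^{1/2})\big]\le\sqrt D.\tag{S10}$$

Split $w=w'+w''$ spectrally, where $w'$ contains the eigenvalues at most $\lambda$. Then $0\le w'\le\lambda I$ and $0\le w''\le w^2/\lambda$.

For a pure state $\psi$, the Schmidt decomposition shows that $|\psi^\Gamma|=\sqrt{\psi_A}\otimes\sqrt{\psi_B^T}$. This is a positive product operator of Hilbert–Schmidt norm one. By (S10),
$$\operatorname{Tr}w''\psi^\Gamma\ge-\operatorname{Tr}w''|\psi^\Gamma|\ge-\sqrt D/\lambda=-\lambda/2.$$
Summing over an eigendecomposition of $U$, we conclude that
$$2\operatorname{Tr}wX\ge-2\operatorname{Tr}w'V+2\operatorname{Tr}w''U^\Gamma\ge-2\lambda\operatorname{Tr}V-\lambda\operatorname{Tr}U=-\lambda(t_j-t_{j-2}).\qquad∎$$

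For $b,h\ge1$, define the block average
$$\mu_h(b):=\frac1h\sum_{j=b}^{b+h-1}f(b+h-1,j).$$

**Lemma S8.** *For a chain of length at least $b+2h-1$,*
$$\mu_h(b)\le\mu_{2h}(b)+\frac{\lambda}{2h}\,(t_{b+2h-1}-t_{b-1}).$$

*Proof.* Regard $k$ as time and the indices $j$ in the sum as sites occupied by particles. In the step from $k-1$ to $k$, group the sites into pairs $(j-1,j)$ with $j\equiv k\pmod2$. A particle on the left of a pair moves right if that site is empty, and all other particles stay. This is the exclusion process with alternating updates. By (S6)–(S8), the sum of $f$ over the occupied sites does not decrease.

Start at time $b+h-1$ with the sites $b,\dots,b+h-1$ occupied. Number the particles $0,\dots,h-1$ from the right. Particle $i$ waits for $i$ steps and then moves at every step. After $h-1$ steps, the time is $b+2h-2$, and the occupied sites are $b,b+2,\dots,b+2h-2$.

Now take $k=b+2h-1$ and $j=b+1,b+3,\dots,b+2h-1$. Adding (S6) and (S9) gives
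$$2f(k-1,j-1)\le f(k,j-1)+f(k,j)+\lambda(t_j-t_{j-2}).$$
Sum over these $j$ and divide by $2h$. The trace terms telescope. ∎

*Proof of Theorem 4.* Let $r=\lceil\frac12\log d\rceil$ and $L=2^r$, so that $\sqrt d\le L<2\sqrt d$. Fix $b\ge1$, put $k=b+L-1$, and let
$$G:=x_b+\dots+x_k+R_k,$$
with $R_k$ from Lemma S2.

The operator $G$ is PPT. For the order $\ge_k$, use $R_k\ge_k0$ and pair the remaining terms downward from $x_k$. For the order $\ge_{k+1}$, use $x_k+R_k\ge_{k+1}0$ and pair downward from $x_{k-1}$. In each case, a leftover $x_b$ has the required parity.

It follows that $\operatorname{Tr}y_iG$ is nondecreasing in $i$, and it equals $\operatorname{Tr}G$ for large $i$. Also, $\operatorname{Tr}y_kR_k\ge0$. Hence
$$\mu_L(b)\le\frac1L\operatorname{Tr}G\le t_{b+L-1}+\frac cL(t_{b+L}-t_{b+L-1}).$$
By (S6), $f(0,0)\le f(b,b)=\mu_1(b)$. Apply Lemma S8 for $h=1,2,4,\dots,L/2$, and take the supremum over all dual points and levels:
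$$\chi\le t_{b+L-1}+\frac cL(t_{b+L}-t_{b+L-1})+\lambda\sum_h\frac{t_{b+2h-1}-t_{b-1}}{2h}.\tag{S11}$$
The sum has $r$ terms.

Let $N:=\lceil c/L+\lambda r\rceil$. Since $c/L\le\sqrt d\le D^{1/4}$,
$$N+L\le D^{1/4}\left(4+\sqrt2+\tfrac{1}{\sqrt2}\log d\right),$$
and so $N+L\le\ell$.

Fix $m\ge0$, take a chain of length $m+\ell$, and average (S11) over $b=m+1,\dots,m+N$. Each increment $t_i-t_{i-1}$ occurs in $t_{b+2h-1}-t_{b-1}$ for at most $2h$ values of $b$. Therefore
$$\chi\le t_{m+\ell}+\frac{c/L+\lambda r}{N}\,(t_{m+\ell}-t_m)\le2t_{m+\ell}-t_m.$$

We finish as in [7]. For an optimal chain, $t_{m+\ell}=\chi_{m+\ell-1}$ and $t_m\ge\chi_{m-1}$, where $\chi_{-1}:=1$. Thus
$$\chi-\chi_{m+\ell-1}\le\tfrac12(\chi-\chi_{m-1}).$$
Iterating from $m=0$ gives $\chi_p\ge\big(1-2^{-\lfloor(p+1)/\ell\rfloor}\big)\chi$, which proves the theorem. ∎

## VII. Bosonic states

*Proof of Proposition 2.* Let $H=(\hat n+1)^s$ on $B$, and define the positive product operator
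$$G:=\operatorname{Tr}_B\big[H^{1/2}\rho H^{1/2}\big]\otimes H^{-1}.$$
Apply (e) to the compression of $H^{1/2}\rho H^{1/2}$ to finitely many Fock states of $B$, and conjugate by $H^{-1/2}$. This shows that $G\pm\rho\ge_10$ on every such compression, and hence on the whole space. So $G$ is feasible for $\kappa(\rho)$.

If $Q$ projects onto the Fock states of $B$ with at least $k$ photons, then
$$\operatorname{Tr}G\le\nu\sum_{i\ge1}i^{-s}\le\frac{\nu s}{s-1},\qquad\operatorname{Tr}QGQ\le\nu\sum_{i>k}i^{-s}\le\frac{\nu k^{1-s}}{s-1}.$$
The first bound and Theorem 1 give $2^{E_{\rm PPT}(\rho)}=\chi(\rho)<\infty$.

By (b), (c), and Lemma S5, truncating $B$ lowers $\chi$ by an amount between $0$ and $3\nu\sqrt s\,k^{-(s-1)/2}/(s-1)$. The truncated operator still satisfies the moment bound on $A$. Repeating the argument for $A$ completes the proof. ∎
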